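\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\tp}{tp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{main}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\newtheorem{obs}[thm]{Observation}

\title{Unbounded Types from Nested Equivalence Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theory or a type is called bounded when, for a single finite $n$, it can be axiomatized by $\forall_n$-formulas. Zhu proved that a complete, $\forall_1$-axiomatizable, strictly superstable theory can have an unbounded type. We give a short, elementary proof, using an increasing chain of equivalence relations together with constants. The example also has a relational version whose axioms are all universal or existential, which answers a question of Zhu.
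\end{abstract}

\maketitle

\section{Introduction}

The number of quantifier alternations needed in the axioms is a basic measure of how complicated a theory is. The coarsest distinction it makes is the following.

\begin{defn}
A theory or a type is \emph{bounded} if, for some finite $n$, it is equivalent to a set of $\forall_n$-formulas. It is \emph{unbounded} if there is no such $n$.
\end{defn}

Enayat and Visser \cite{EV} proved that complete consistent sequential theories in a finite language are unbounded. Andrews, Gonzalez, Lempp, Rossegger, and Zhu \cite{AGLRZ} characterized the unbounded complete theories as those whose countable models form a $\mathbf\Pi^0_\omega$-complete set. Whether boundedness passes from a complete theory to its types matters for the $\omega$-Vaught's conjecture (see \cite{ZhuVC}), and Zhu \cite[Theorem 7.10 and Corollary 7.11]{Zhu} showed that it does not. The goal of this paper is a simpler proof of that result:

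\begin{mainthm}[Zhu]
Some complete, $\forall_1$-axiomatizable, strictly superstable theory in a countable language has an unbounded $1$-type over $\varnothing$.
\end{mainthm}

Zhu's example is a theory of forests with named levels. Its completeness and superstability come from a description of all types by colorings of trees. The unbounded type is obtained from a $\mathbf\Pi^0_\omega$-hardness argument, which combines effective reductions of Hirschfeldt and White \cite{HW} with definable markers and a calculus of local formulas. A final change of language makes the axioms universal.

We keep Zhu's strategy for completeness: name infinitely many copies of each finite structure, and prove that finite structures approximate all others. We apply it to equivalence relations $E_1\subseteq E_2\subseteq\cdots$. Finitely many nested equivalence relations are a familiar way to present trees of bounded height by their leaves (see e.g.\ \cite{Fiuk}). In this setting the axioms are universal from the start, and the classes of a single point carry trees of every height, so no markers are needed.

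The other two steps are replaced by direct arguments. Superstability follows by exchanging two subsets of a model, without describing the types. Unboundedness follows from a short induction, based on the fact that adding one more copy of a structure to infinitely many does not change the isomorphism type. Neither computability theory nor descriptive set theory enters the proof. As a by-product, Corollary~\ref{relational} answers \cite[Question 8.4]{Zhu}, which asks for an $\exists_2$-axiomatizable example in the relational setting.

\section{Background}

The $\forall_0$- and $\exists_0$-formulas are the quantifier-free ones. An $\exists_{n+1}$-formula is a $\forall_n$-formula preceded by a possibly empty block of existential quantifiers, and dually for $\forall_{n+1}$. A countable complete theory is \emph{superstable} if it has at most $|S|+2^{\aleph_0}$ complete $1$-types over each parameter set $S$. It is \emph{strictly superstable} if, moreover, it is not $\omega$-stable.

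We use the Ehrenfeucht--Fra\"iss\'e game, with players $\forall$ and $\exists$, through the following textbook theorem (see \cite[Section 3.3]{Hodges}).

\begin{thm}\label{EF}
Fix a finite relational language and $q\in\omega$. Player $\exists$ wins the $q$-round game on $(M,\bar a)$ and $(N,\bar b)$ if and only if $\bar a$ and $\bar b$ satisfy the same formulas of quantifier rank at most $q$. For tuples of a fixed length, this equivalence relation has finitely many classes.
\end{thm}

\section{Base Theory}

\begin{defn}
Let $\mc L=\set{E_n\mid n\ge1}$, and write $E_0$ for equality. The universal theory $T_0$ says that each $E_n$ is an equivalence relation and that $E_n\subseteq E_{n+1}$. We call its models \emph{spaces}.
\end{defn}

In a space, let $d(x,y)$ be the least $n$ with $E_n(x,y)$, or $\infty$ if there is none. Then
\[d(x,z)\le\max(d(x,y),d(y,z)).\]
Thus spaces are just ultrametric spaces with distances in $\omega\cup\set\infty$, and isomorphisms are bijective isometries. In a disjoint union $X\sqcup Y$, the two parts are at distance $\infty$.

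The \emph{$n$-balls of $X$} are its $E_n$-classes, and a space with only one $E_n$-class is itself called an \emph{$n$-ball}. Any nonempty family of $n$-balls, placed at mutual distance $n+1$, forms an $(n+1)$-ball. We say that it \emph{consists of} these $n$-balls.

\begin{obs}\label{replace}
Let $B$ be an $n$-ball of $X$. Each point outside $B$ is equidistant from all points of $B$. Hence we may replace $B$ by any other $n$-ball $B'$, keeping these distances, and obtain a space $X'$. Any isomorphism $B\to B'$ extends by the identity to an isomorphism $X\to X'$.
\end{obs}

\section{Constructing the Theory}

There are countably many finite spaces up to isomorphism. Let $C$ be the disjoint union of $\aleph_0$ copies of each of them, and add a constant to $\mc L$ for every element of $C$.

\begin{defn}\label{theory}
The theory $T$ consists of:
\begin{itemize}
  \item $T_0$;
  \item the atomic and negated atomic sentences true in $C$;
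  \item for each $c\in C$ and $n\ge1$, the sentence
  \[\forall x\,\Bigl(E_n(x,c)\to\bigvee_{c'\in C,\ d(c,c')\le n}x=c'\Bigr).\]
\end{itemize}
\end{defn}

The disjunctions are finite because the balls of $C$ are finite, so all the axioms are $\forall_1$. The last group says that every point at finite distance from $C$ belongs to $C$. Therefore:

\begin{obs}\label{models}
Up to isomorphism, the models of $T$ are exactly the structures $C\sqcup X$, where $X$ is a space or is empty.
\end{obs}

\section{Completeness of the Theory}

Fix $q\ge1$. Write $X\equiv_{h,q}Y$ if $\exists$ wins the $q$-round game on $X$ and $Y$ in the language $\mc L_h=\set{E_1,\ldots,E_h}$. The \emph{kind} of an $h$-ball is its $\equiv_{h,q}$-class. By Theorem~\ref{EF}, there are finitely many kinds for each $h$. We begin with the standard composition argument for disjoint unions.

\begin{prop}\label{compose}
Suppose that, for each kind, the numbers of $h$-balls of that kind in $X$ and in $Y$ are equal or are both at least $q$. Then $X\equiv_{h,q}Y$.
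\end{prop}

\begin{proof}
Player $\exists$ maintains a one-to-one matching between the $h$-balls visited so far in $X$ and in $Y$. Matched balls have the same kind, and within each matched pair she follows a winning strategy. Suppose $\forall$ enters a new ball, and $m$ pairs of its kind are already matched. His side has at least $m+1$ balls of that kind. Since $m+1\le q$, so does the other side, and $\exists$ can extend the matching. She wins because no relation of $\mc L_h$ holds between points of different $h$-balls.
\end{proof}

The next statement is the counterpart of the pseudofiniteness of finite-height trees in \cite[Section 5]{Zhu}.

\begin{prop}\label{finite}
Every $h$-ball has the same kind as a finite $h$-ball.
\end{prop}

\begin{proof}
We use induction on $h$. A $0$-ball is a single point. Given an $(h+1)$-ball $X$, keep $q$ of its $h$-balls of each kind, or all of that kind if there are fewer, and discard the rest. Replace each retained $h$-ball by a finite one of the same kind. The result is a finite $(h+1)$-ball $Y$, and $X\equiv_{h,q}Y$ by Proposition~\ref{compose}. Since $E_{h+1}$ holds of all pairs in both $X$ and $Y$, we have $X\equiv_{h+1,q}Y$.
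\end{proof}

\begin{thm}\label{complete}
Any two models $M,N$ of $T$ are elementarily equivalent.
\end{thm}

\begin{proof}
Consider a sentence $\psi(\bar c)$, where $\bar c$ is from $C$ and $\psi(\bar x)$ is an $\mc L_h$-formula of quantifier rank at most $q$. Let $F$ be the union of the finitely many $h$-balls that meet $\bar c$. By Observation~\ref{models}, $F\subseteq C$ is the same in both models, and every finite $h$-ball occurs infinitely often among the $h$-balls of $M\setminus F$ and of $N\setminus F$. By Proposition~\ref{finite}, so does every kind. Thus $M\setminus F\equiv_{h,q}N\setminus F$ by Proposition~\ref{compose}. Using that strategy outside $F$ and copying moves inside $F$, player $\exists$ wins the $q$-round $\mc L_h$-game on $(M,\bar c)$ and $(N,\bar c)$. So $M$ and $N$ agree on $\psi(\bar c)$.
\end{proof}

\section{Counting Types}

Since the distances are well-ordered, every point has a nearest point in any nonempty set. This is enough to bound the number of types.

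\begin{prop}\label{superstable}
The theory $T$ is superstable but not $\omega$-stable.
\end{prop}

\begin{proof}
Work in a monster model, and let $S$ be a parameter set, which we may assume contains $C$. To each $b\notin S$ assign a triple $(s,r,\tp(b))$, where $s$ is a point of $S$ nearest to $b$ and $r=d(b,s)\in\set{1,2,\ldots,\infty}$. There are at most $|S|+2^{\aleph_0}$ triples. So for superstability it suffices to show that points $b,b'$ with the same triple have the same type over $S$.

Let $O$ and $O'$ be the classes of $b$ and $b'$ under the equivalence relation $d(x,y)<r$. Both miss $S$. Take an automorphism $\sigma$ with $\sigma(b)=b'$, so that $\sigma(O)=O'$. Define a bijection $\tau$ to be $\sigma$ on $O$, to be $\sigma^{-1}$ on $O'$ if $O'\ne O$, and to be the identity elsewhere.

Let $x\in O$ and $x'\in O'$. Both are at distance $r$ from $s$, so $d(x,x')\le r$, with equality if $O\ne O'$. If $z\notin O\cup O'$, then $d(x,z)\ge r$ and $d(x',z)\ge r$, so the ultrametric inequality gives $d(x,z)=d(x',z)$. Hence $\tau$ is an isometry. It fixes $S\supseteq C$ pointwise and sends $b$ to $b'$, so $\tp(b/S)=\tp(b'/S)$.

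Finally, for $I\subseteq\omega\setminus\set0$, let $X_I$ be the space on $\set0\cup I$ with $d(i,j)=\max(i,j)$ for $i\ne j$. In $C\sqcup X_I$, there is a point at distance exactly $n\ge1$ from $0$ if and only if $n\in I$. This gives $2^{\aleph_0}$ types over $\varnothing$, so $T$ is not $\omega$-stable.
\end{proof}

\section{An Unbounded Type}

We now build $n$-balls $B_n\subset A_n$ that become harder to tell apart as $n$ grows. They are a variant of the back-and-forth trees of \cite{HW}, which are also used in \cite{Zhu}.

\begin{defn}
Define a chain of spaces $B_1\subset A_1\subset B_2\subset A_2\subset\cdots$ as follows.
\begin{itemize}
  \item $B_1=\set a$ is a single point, and $A_1$ adds a second point at distance $1$.
  \item $B_{n+1}$ is the $(n+1)$-ball consisting of $A_n$ and $\aleph_0$ further copies of $A_n$.
  \item $A_{n+1}$ is the $(n+1)$-ball consisting of the $n$-balls of $B_{n+1}$ and one new copy of $B_n$.
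\end{itemize}
Define also the formulas
\[\varphi_1(x):=\exists y\,(E_1(x,y)\wedge y\ne x),\qquad
\varphi_{n+1}(x):=\exists y\,(E_{n+1}(x,y)\wedge\neg\varphi_n(y)).\]
\end{defn}

All the $n$-balls of $B_{n+1}$ are copies of $A_n$, whereas $A_{n+1}$ has one that is a copy of $B_n$. So induction on $n$ gives:

\begin{obs}\label{separate}
In any space, $\varphi_n(x)$ is true if the $n$-ball of $x$ is isomorphic to $A_n$, and false if it is isomorphic to $B_n$.
\end{obs}

Call a space $N\supseteq M$ an \emph{$n$-enlargement} of $M$ if it is obtained by identifying one $n$-ball of $M$ with $B_n$ and replacing it by $A_n\supset B_n$, as in Observation~\ref{replace}. The following is the key step. Its proof is a sandwich argument in the style of Keisler \cite{Keisler}.

\begin{prop}\label{enlarge}
If $N$ is an $n$-enlargement of $M$, then every $\exists_n$-formula of $\mc L$ with parameters from $M$ that is true in $M$ is true in $N$. Equivalently, every such $\forall_n$-formula that is true in $N$ is true in $M$.
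\end{prop}

\begin{proof}
We use induction on $n$, for all $M$ and $N$ at once. The case $n=1$ holds because $M$ is a substructure of $N$.

Let $N$ be an $(n+1)$-enlargement of $M$, in which the ball $B_{n+1}$ becomes $A_{n+1}$. Suppose $M\vDash\exists\bar y\,\psi(\bar u,\bar y)$, where $\psi$ is $\forall_n$, and choose witnesses $\bar v$ in $M$. The set $N\setminus M$ is an $n$-ball of $N$ isomorphic to $B_n$. Enlarging it to a copy of $A_n$ gives
\[M\subset N\subset M',\]
where $M'$ is an $n$-enlargement of $N$.

Now $M'$ is just $M$ with one more copy of $A_n$ added to the $\aleph_0$ copies that make up $B_{n+1}$. So there is an isomorphism $M\to M'$ fixing $\bar u\bar v$: fix the finitely many copies that meet $\bar u\bar v$, match the remaining $\aleph_0$ copies on each side bijectively, and extend by the identity outside $B_{n+1}$ (Observation~\ref{replace}). Thus $M'\vDash\psi(\bar u,\bar v)$. The induction hypothesis, applied to $N\subset M'$, gives $N\vDash\psi(\bar u,\bar v)$.
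\end{proof}

\begin{thm}\label{unbounded}
Let $N=C\sqcup\bigcup_nA_n$. The type $p(x)\in S_1(T)$ of $a$ in $N$ is unbounded.
\end{thm}

\begin{proof}
Fix $n\ge1$. The $n$-ball of $a$ in $N$ is $A_n$. Let $M_n=N\setminus(A_n\setminus B_n)$, so that the $n$-ball of $a$ in $M_n$ is $B_n$. Both structures are models of $T$ by Observation~\ref{models}, and $N$ is an $n$-enlargement of $M_n$.

By Proposition~\ref{enlarge}, with the constants treated as parameters, $a$ satisfies in $M_n$ every $\forall_n$-formula of $p$. By Observation~\ref{separate}, however, $\varphi_n\in p$ while $M_n\vDash\neg\varphi_n(a)$. So the $\forall_n$-formulas of $p$ do not imply $p$, even together with $T$. Since $p$ is complete, any $\forall_n$-axiomatization of $p$ would consist of such formulas. Hence there is none.
\end{proof}

\begin{rmk}
By the characterization from \cite{AGLRZ} quoted in the introduction, the countable models of $p$ form a $\mathbf\Pi^0_\omega$-complete set, as they do for Zhu's type.
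\end{rmk}

All parts of the main theorem are now in place.

\begin{thm}[Zhu]\label{main}
Some complete, $\forall_1$-axiomatizable, strictly superstable theory in a countable language has an unbounded $1$-type over $\varnothing$.
\end{thm}

\begin{proof}
Take the universal theory $T$ of Definition~\ref{theory}, and apply Theorem~\ref{complete}, Proposition~\ref{superstable}, and Theorem~\ref{unbounded}.
\end{proof}

As in \cite{Zhu}, the constants can be traded for unary predicates. Because $T_0$ is both universal and relational, this gives simpler axioms here.

\begin{cor}\label{relational}
Some complete, strictly superstable theory in a countable relational language has an unbounded type and is axiomatized by sentences each of which is $\forall_1$ or $\exists_1$. In particular, it is both $\forall_2$- and $\exists_2$-axiomatizable.
\end{cor}

\begin{proof}
Replace each constant $c$ by a unary predicate $U_c$, with the axioms $\exists x\,U_c(x)$ and $\forall x\forall y\,(U_c(x)\wedge U_c(y)\to x=y)$. Replace each axiom $\chi(c_1,\ldots,c_k)$ of $T$ by $\forall\bar z\,(\bigwedge_iU_{c_i}(z_i)\to\chi(\bar z))$, which is equivalent to a $\forall_1$-sentence. The models of the new theory are those of $T$, with $U_c=\set c$, so it is complete and strictly superstable. Substituting $x=c$ for $U_c(x)$ turns $\forall_n$-formulas into $\forall_n$-formulas, so the structures $M_n\subset N$ again show that the type of $a$ is unbounded.
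\end{proof}

\section{Open Questions}

Like Zhu's theory, $T$ has continuum many types over $\varnothing$. It therefore does not settle the following questions from \cite[Section 8]{Zhu}. The first is asked again in \cite{ZhuVC}, where it is noted that a negative answer would prove the $\omega$-Vaught's conjecture for $\omega$-stable theories.

\begin{quest}
Can an unbounded type occur in a complete theory that is bounded and $\omega$-stable?
\end{quest}

\begin{quest}
Can one occur in a complete bounded theory with at most $\aleph_0$ countable models?
\end{quest}

\begin{thebibliography}{9}

\bibitem{AGLRZ}
U.~Andrews, D.~Gonzalez, S.~Lempp, D.~Rossegger, and H.~Zhu,
\emph{The Borel complexity of the class of models of first-order theories},
arXiv:2402.10029.

\bibitem{EV}
A.~Enayat and A.~Visser,
\emph{Incompleteness of boundedly axiomatizable theories},
arXiv:2311.14025.

\bibitem{Fiuk}
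O.~Fiuk,
\emph{The guarded fragment with nested equivalences},
arXiv:2605.15072.

\bibitem{HW}
D.~R. Hirschfeldt and W.~M. White,
\emph{Realizing levels of the hyperarithmetic hierarchy as degree spectra of relations on computable structures},
Notre Dame J. Formal Logic \textbf{43} (2002), 51--64.

\bibitem{Hodges}
W.~Hodges,
\emph{Model Theory},
Cambridge University Press, 1993.

\bibitem{Keisler}
H.~J. Keisler,
\emph{Theory of models with generalized atomic formulas},
J. Symbolic Logic \textbf{25} (1960), 1--26.

\bibitem{Zhu}
H.~Zhu,
\emph{A complete bounded theory with unbounded types},
arXiv:2602.22398.

\bibitem{ZhuVC}
H.~Zhu,
\emph{The type $\omega$-Vaught's conjecture for $\omega$-stable theories},
arXiv:2610.09314.

\end{thebibliography}

\end{document}
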